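\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\title{The threshold in the Faber--Krahn theorem\\ for distance graphs on the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Join two integers by an edge of weight $\omega_k$ when they differ by $k$, and suppose that the set $D$ of distances of positive weight has greatest common divisor $1$. For finite $D$, O proved that the intervals are the only $m$-element sets of largest spectral radius once $m$ reaches a threshold $m_0(\omega)$, for which no general bound was given. In this paper, we prove that $m_0(\omega)\le Cb^2\sqrt{\omega_{\max}/\omega_{\min}}$, where $b=\max D$ and $C$ is an absolute constant, and that this is best possible apart from the value of $C$. We also bound the threshold of each weight in terms of a mixing length $\ell$: if $\ell\ge20b$, then $\ell<m_0(\omega)\le C\ell\log b$. The logarithm cannot be dropped from the general upper bound. Finally, we extend the Faber--Krahn theorem to all weights of infinite range with a finite second moment, and we show that no weaker moment condition suffices.
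\end{abstract}

\section{Introduction}

A \emph{weight} is a summable sequence $\omega=(\omega_k)_{k\ge1}$ of nonnegative numbers whose support $D$ has $\gcd(D)=1$. In the \emph{weighted distance graph} $G(\Z,\omega)$, distinct integers $x,y$ are joined with weight $\omega_{|x-y|}$, so the degree is $W=2\sum_k\omega_k$. For a finite $S\subseteq\Z$, let $\rho(S)$ be the spectral radius of the subgraph induced by $S$. We call $S$ \emph{extremal} if no set of the same size has larger spectral radius, and we call $B_m=\{0,\dots,m-1\}$ the \emph{block}. The \emph{threshold} $m_0(\omega)$ is the least positive integer such that, for every $m\ge m_0(\omega)$, the extremal sets of size $m$ are exactly the translates of $B_m$.

Maximizing $\rho(S)$ means minimizing the first Dirichlet eigenvalue $W-\rho(S)$, so this is a Faber--Krahn problem. Its study on graphs goes back to Friedman~\cite{Fr}; see~\cite{Le,Pr,LLY} for trees. On $\Z$, the classical rearrangement inequality of~\cite[Chapter~X]{HLP} shows that the block is always extremal when $\omega$ is nonincreasing. For other weights the block may lose. O~\cite{O} recently proved that $m_0(\omega)<\infty$ whenever $D$ is finite, and found the thresholds of three unweighted graphs with the help of a computer. No general bound is obtained there, and the concluding section of~\cite{O} explains that the method involves a number of end patterns that can be doubly exponential in $\max D$. For the edge- and vertex-isoperimetric problems on $\Z$, Briggs and Wells~\cite{BW} proved that large intervals are optimal, and they found a phase transition at size about $b^2/4$ for edge boundaries when $D=\{1,b\}$.

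In this paper, we determine the order of the largest possible threshold, and we remove the assumption that $D$ is finite. Put $p_{\pm k}=\omega_k/W$, $p_0=0$, and
\[
\sigma^2=\sum_{k\in\Z}k^2p_k,\qquad \psi(\theta)=\sum_{k\in\Z}p_k(1-\cos k\theta).
\]
When $D$ is finite, put
\[
b=\max D,\qquad Q=\frac{\max_D\omega}{\min_D\omega},\qquad g=\min_{\pi/b\le|\theta|\le\pi}\psi(\theta),\qquad \ell=\frac{\sigma}{\sqrt g}.
\]
We call $\ell$ the \emph{mixing length}. It is the typical distance covered by the random walk with step law $p$ in the time $1/g$ that it needs to damp all frequencies $|\theta|\ge\pi/b$.

\begin{thm}\label{thm:threshold}
There are absolute constants $C,c>0$ such that the following hold for weights with $2\le|D|<\infty$.
\begin{enumerate}
\item We have $m_0(\omega)\le Cb^2\sqrt Q$. If $D=\{1,b\}$, $\omega_1=1$, $\omega_b=Q$ and $b\sqrt Q\ge100$, then $m_0(\omega)>b^2\sqrt Q/5$.
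\item We have $m_0(\omega)\le C\min\{\ell\log b,\ |D|\ell+b\log b\}$. If $\ell\ge20b$, then $m_0(\omega)>\ell$.
\item If $\omega_1=\dots=\omega_{b-1}=1$ and $\omega_b=b$, then $\ell\le2b$ and $m_0(\omega)\ge c\,b\log b$.
\end{enumerate}
\end{thm}

In particular, the largest threshold of an unweighted distance graph with $\max D=b$ has order exactly $b^2$. Part~(3) shows that the natural guess $m_0(\omega)=O(\ell)$ is false.

\begin{thm}\label{thm:variance}
\begin{enumerate}
\item Let $\omega$ be a weight with $\sum_kk^2\omega_k<\infty$. There is $c(\omega)>0$ such that, for all sufficiently large $m$, every $m$-element set $S$ that is not an interval satisfies $\rho(S)\le\rho(B_m)-c(\omega)m^{-3}$. In particular $m_0(\omega)<\infty$.
\item For every nonnegative function $\varphi$ with $\varphi(k)=o(k^2)$, there is a weight with $\sum_k\varphi(k)\omega_k<\infty$ for which $B_m$ fails to be extremal for infinitely many $m$.
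\end{enumerate}
\end{thm}

We outline the proof of the upper bounds. The Perron vector $f$ of an extremal set is close to a sine arch. A hole in the middle of the arch is excluded by filling all nearby holes at once and deleting the same number of leftmost vertices. We then avoid any comparison of end patterns. If $f(x+t)\ge f(x)$ on a window in the left half, then sorting the values of $f$ within each residue class modulo $t$ shows that this inequality persists towards the left end. The difference $f(x+t)-f(x)$ is then a nonnegative solution of the eigenvalue equation, so a mean value inequality controls it. Control of the differences with steps $2t$ and $3t$ gives the inequality on the window for step $t$. We descend to $t=1$, where sorting forces the end to be contiguous.

Several ingredients have earlier sources. The kernel $\eta$ below appears in~\cite{O}, as does the move of the leftmost vertex into the last hole, on which we base Theorem~\ref{thm:variance}(1). Our sorting is a discrete, localized form of the increasing rearrangement studied by Alberti~\cite{Al}. Monotonicity of minimizers under translations is known as the Birkhoff property (see~\cite{CDV}), and improving it step by step is modeled on Caffarelli's work on free boundaries~\cite{Ca}. Holes are filled by harmonic replacement, as in Alt and Caffarelli~\cite{AC}. The use of Chebyshev polynomials of the transition operator is familiar from Carne~\cite{Car}, and the use of sumsets to bound sublevel sets of $\psi$ from Hal\'asz~\cite{Ha}.

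Section~\ref{sec:def} develops the tools. In Section~\ref{sec:main}, we describe nearly extremal sets (Section~\ref{sec:near}), prove Theorem~\ref{thm:variance} (Section~\ref{sec:var}), and prove the upper bounds (Sections~\ref{sec:holes} and~\ref{sec:sort}) and the lower bounds (Section~\ref{sec:lower}) of Theorem~\ref{thm:threshold}. Section~\ref{sec:remarks} has some final comments.

\section{Definitions and Tools}\label{sec:def}

Unless stated otherwise, $\sigma<\infty$. Intervals of positions are understood as sets of integers, and $\|\cdot\|$ is the $\ell^2$ norm. Write
\[
\nabla_tf(x)=f(x+t)-f(x),\qquad \Delta f(x)=f(x+1)-2f(x)+f(x-1).
\]
Let $Pf=p*f$ and $\cL=I-P$, so $\cL$ has Fourier symbol $\psi$. Put $\cE(f,f')=\langle\cL f,f'\rangle$ and $\cE(f)=\cE(f,f)=\sum_{k\ge1}p_k\|\nabla_kf\|^2$. Then
\[
\lambda(S):=1-\rho(S)/W=\min\{\cE(f)/\|f\|^2:\ f\ne0,\ \operatorname{supp}f\subseteq S\},
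\]
and we put $\lambda_m=\inf_{|S|=m}\lambda(S)$. A \emph{ground state} of $S$ is a nonnegative minimizer $f$. With $\lambda=\lambda(S)$ it satisfies
\begin{equation}\label{eq:ground}
\cL f=\lambda f-\nu,\qquad \nu:=\mathbf 1_{\Z\setminus S}\,Pf\ge0,\qquad \|\nu\|_1=\lambda\|f\|_1.
\end{equation}
For such $\lambda$ we write $q(\xi)=\cE(\xi)-\lambda\|\xi\|^2$.

If $D$ is finite, then extremal sets exist and are connected, so their ground states are positive on them. Indeed, a disconnected set is beaten by enlarging its best component, and there are finitely many connected $m$-sets up to translation.

Define $\eta(y)=2\sigma^{-2}\sum_{k\ge1}p_k(k-|y|)_+$. This is a symmetric probability distribution on $\Z$, supported in $(-b,b)$ if $D$ is finite. Summing Fej\'er kernels gives
\begin{equation}\label{eq:eta}
\psi(\theta)=\sigma^2(1-\cos\theta)\hat\eta(\theta),\qquad 0\le\hat\eta\le1,\qquad \cL f=-\tfrac{\sigma^2}{2}\Delta(\eta*f).
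\end{equation}
For finite $D$, the inequality $1-\cos x\ge2x^2/\pi^2$ on $[-\pi,\pi]$ gives
\begin{equation}\label{eq:major}
2\sigma^2\theta^2/\pi^2\le\psi(\theta)\le\sigma^2\theta^2/2\qquad(|\theta|\le\pi/b).
\end{equation}
In particular $g\le\psi(\pi/b)$ implies $\ell\ge b/3$.

\begin{lem}\label{lem:block}
We have $\lambda(B_m)\le\pi^2\sigma^2/(2m^2)$. If $D$ is finite, then $\lambda(B_m)\ge\psi\bigl(\pi/(m+2b)\bigr)$.
\end{lem}

\begin{proof}
By \eqref{eq:eta}, $\cE(f)\le\frac{\sigma^2}2\|\nabla_1f\|^2$; apply this to $\sin(\pi(x+1)/(m+1))$ on $B_m$. For the lower bound put $\vartheta=\pi/(m+2b)$ and $\phi(x)=\sin(\vartheta(x+b+\frac12))$. It is positive on $[-b,m+b-1]$, so $P(\phi\mathbf 1_{B_m})\le P\phi=(1-\psi(\vartheta))\phi$ on $B_m$. The Collatz--Wielandt inequality finishes the proof.
\end{proof}

We use the following standard facts on ladder heights~\cite[Chapters XI, XII and XVIII]{Fe}. Let $F$ be the law of the first strictly positive value of the walk started at $0$. Its mean $\mu$ is finite, and the Wiener--Hopf factorization of a symmetric walk states that, for a constant $\kappa>0$,
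\begin{equation}\label{eq:WH}
\psi=\kappa|1-\hat F|^2;\qquad\text{hence}\quad\cE(f)=\kappa\|f-F*f\|^2\quad\text{and}\quad\kappa\mu^2=\sigma^2/2.
\end{equation}
Let $v=\sum_{i\ge0}F^{*i}$ be the renewal sequence. For $j\ge0$, the number $v_j$ is the probability that the walk from $j$ first enters $(-\infty,0]$ at $0$, and $v_j=0$ for $j<0$. Writing $1$ as a sum of elements of $\pm D$, with the negative terms first, shows that $F(1)>0$. So $v_j>0$ for $j\ge0$, and $v_j\to1/\mu$ by the renewal theorem. Therefore $v_*:=\inf_{j\ge0}v_j>0$.

Put $h(x)=\mu\sum_{j\le x}v_j$. Since $v-F*v=\mathbf 1_{\{0\}}$, equation~\eqref{eq:WH} gives
\[
\cL v(0)=\kappa,\qquad \cL v=0\text{ on }[1,\infty),\qquad h-F*h=\mu\mathbf 1_{[0,\infty)},\qquad \cL h=0\text{ on }[0,\infty).
\]
By \eqref{eq:eta}, $\eta*v$ is affine on $[0,\infty)$, and it tends to $1/\mu$. Hence
\begin{equation}\label{eq:etav}
\mu\,\eta*v=1\quad\text{on }[0,\infty).
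\end{equation}
If $D$ is finite, Wald's identity gives $x+1\le h(x)\le x+b$ for $x\ge0$.

\begin{lem}\label{lem:cap}
If $\xi\ge0$ has finite support in $[0,\infty)$, then $\cE(\xi)\ge\frac{\sigma^2}2\,|\{x\ge0:\xi(x)\ge h(x)\}|$.
\end{lem}

\begin{proof}
Let $\xi'=\min(\xi,h)$. At a point $x\ge0$ with $\xi(x)\ge h(x)$ we have $\xi'(x)=h(x)$, while $\xi'\le h$ everywhere. So $\cL\xi'(x)\ge\cL h(x)=0$ and $(\xi'-F*\xi')(x)\ge\mu$. The first inequality gives $\cE(\xi',\xi-\xi')\ge0$, and hence $\cE(\xi)\ge\cE(\xi')$. The second, with \eqref{eq:WH}, gives the stated lower bound for $\cE(\xi')$.
\end{proof}

For finite $D$, let $V(y)$ be the measure of $\{\theta\in[-\pi,\pi]:\sqrt{\psi(\theta)}\le\sigma y\}$.

\begin{defn}
A \emph{scale} for $\omega$ is a pair $(\Lambda,d)$, where $\Lambda\ge\ell$ and $d$ is a positive integer, such that $V(y)\le\Lambda^{-1}(9\Lambda y)^d$ for all $y\ge1/\Lambda$.
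\end{defn}

\begin{lem}\label{lem:scales}
Let $2\le n=|D|<\infty$. Each of the following is a scale:
\[
\bigl(\ell,\ 1+\lceil\log_9b\rceil\bigr),\qquad(\ell,\ 2n),\qquad\bigl(13b^2\sqrt{Q/n},\ 2+\lceil\log_9n\rceil\bigr).
\]
\end{lem}

\begin{proof}
Note that $\sqrt{\psi(\theta-\theta')}$ is the Euclidean distance between the points $(\sqrt{p_k}e^{ik\theta})_{k\in D}$ and $(\sqrt{p_k}e^{ik\theta'})_{k\in D}$ of $\mathbb C^n$. Let $T=\{\sqrt\psi\le\sigma y\}$. By the triangle inequality and \eqref{eq:major}, an arc of length $\pi/b$ meets $T$ in a set of diameter at most $\sqrt2\pi y\le4.5y$. Thus $V(y)\le9by$, which gives the first scale.

For the second, take a maximal subset of $T$ with mutual distances at least $\sqrt g=\sigma/\ell$ in this metric. Comparing volumes in $\mathbb C^n$, it has at most $(1+2\ell y)^{2n}$ points. The corresponding translates of $\{\psi<g\}$ cover $T$, and each has measure at most $4.5/\ell$ by \eqref{eq:major}. Hence
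\begin{equation}\label{eq:pack}
V(y)\le5\ell^{-1}(3\ell y)^{2n}\le\ell^{-1}(9\ell y)^{2n}\qquad(y\ge1/\ell).
\end{equation}

For the third, put $\Lambda=13b^2\sqrt{Q/n}$, write $\theta=2\pi\alpha$, and let $\|\cdot\|_{\mathbb T}$ be the distance to the nearest integer. Since $2p_k\ge1/(nQ)$ for $k\in D$,
\begin{equation}\label{eq:dioph}
\psi(\theta)\ge\frac8{nQ}\sum_{k\in D}\|k\alpha\|_{\mathbb T}^2.
\end{equation}

\emph{Claim 1.} $\ell\le\Lambda$.

Let $\pi/b\le|\theta|\le\pi$. Dirichlet's theorem gives a reduced fraction $a/e$ with $1\le e\le2b$ and $|\alpha-a/e|<1/(2be)$, and necessarily $e\ge2$. For $k\le b$ we get $\|k\alpha\|_{\mathbb T}\ge\frac12\|ka/e\|_{\mathbb T}$. Put $\Sigma=\sum_{k\in D}\|ka/e\|_{\mathbb T}^2$. Some $k\in D$ is not divisible by $e$, so $\Sigma\ge e^{-2}$. If $e\le18b/n$, this gives $\Sigma\ge(n/18b)^2$.

If $e>18b/n$, then at most $1+en/(9b)\le en/(6b)$ residues $i$ modulo $e$ satisfy $\|i/e\|_{\mathbb T}\le n/(18b)$. Each residue class has at most $3b/e$ members in $[1,b]$. So at least $n/2\ge1$ terms of $\Sigma$ exceed $(n/18b)^2$. In both cases \eqref{eq:dioph} gives $g\ge n/(162Qb^2)$, and the claim follows from $\sigma\le b$.

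\emph{Claim 2.} $V(y)\le9y(1+n\Lambda y)$.

Put $\delta=\sqrt{nQ}\,by$. If $\theta\in T$, then $\|k\alpha\|_{\mathbb T}\le\delta$ for all $k\in D$ by \eqref{eq:dioph}. Since $b\in D$, the fraction $j/b$ nearest to $\alpha$ satisfies $\|kj/b\|_{\mathbb T}\le2\delta$ for all $k\in D$. Each $j$ accounts for two arcs of length $\pi/b$, and $10\delta b\le n\Lambda y$. It therefore suffices to show that there are at most $1+10\delta b$ such $j$ modulo $b$.

This is trivial if $\delta>1/5$. Otherwise choose for each such $j$ an integer vector congruent to $(kj)_{k\in D}$ modulo $b$, with entries of absolute value at most $2\delta b$. These vectors are distinct because $\gcd(D)=1$; let $X$ be the set of them. For $N=\lfloor1/(5\delta)\rfloor$, the $N$-fold sumset of $X$ has at least $N(|X|-1)+1$ elements, as one sees by ordering $X$ lexicographically. They are pairwise incongruent modulo $b$, and they lie in the $b$ classes of the vectors $(kj)_{k\in D}$. So $|X|\le1+b/N\le1+10\delta b$.

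By Claim 2, $V(y)\le18n\Lambda^{-1}(\Lambda y)^2$ for $y\ge1/\Lambda$, which gives the third scale.
\end{proof}

Our estimates are stated along sequences of pairs $(\omega,m)$ of two types.
\begin{itemize}
\item \emph{Type I.} The weight is fixed, $\sigma<\infty$, and $m\to\infty$.
\item \emph{Type II.} The weight varies, has $2\le|D|<\infty$ and has a scale $(\Lambda,d)$, and
\[
m/(d\Lambda+b\log b)\to\infty.
\]
\end{itemize}
The notations $o(\cdot)$ and $O(\cdot)$ refer to the sequence, and assertions are meant for all sufficiently late terms. Constants may depend on fixed auxiliary parameters. They may depend on $\omega$ for type~I, but not for type~II. For type~II we have $b,\ell=o(m)$. For type~I, $\hat\eta$ is continuous and positive, so $\psi(\theta)\ge c\sigma^2\theta^2$ on $[-\pi,\pi]$.

Put $G_a(y)=\min\{1,(a/y)^a\}$ for $y\ge0$, and $a_b=\lceil\log b\rceil+2$.

\begin{lem}\label{lem:int}
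Along a sequence of type~II, for every fixed $r>0$,
\[
mG_{a_b}(rm/b)\to0\qquad\text{and}\qquad m\int_{\pi/b\le|\theta|\le\pi}G_{d+2}\bigl(rm\sqrt{\psi}/\sigma\bigr)\,d\theta\to0.
\]
\end{lem}

\begin{proof}
With $K=rm/(a_bb)\to\infty$, the first expression equals $r^{-1}a_bbK^{1-a_b}=O(1/K)$. For the second put $K=rm/((d+2)\Lambda)\to\infty$. On the range of integration $\sqrt\psi/\sigma\ge1/\Lambda$. Splitting it according to $2^j\le\Lambda\sqrt\psi/\sigma<2^{j+1}$ gives the bound
\[
\frac m\Lambda\sum_{j\ge0}(18\cdot2^j)^d(2^jK)^{-d-2}\le2r^{-1}(d+2)18^dK^{-d-1}=O(1/K).\qedhere
\]
\end{proof}

The next lemma is the mean value inequality.

\begin{lem}\label{lem:mean}
Fix $r\in(0,1)$ and a sequence of type~II. If $0\le\lambda\le5\sigma^2/m^2$ and $\cL w=\lambda w$ on $[x-rm,x+rm]$, then
\[
|w(x)-\eta*w(x)|\le\frac{o(1)}m\sum_{|y-x|\le rm}|w(y)|,
\]
where $o(1)$ is uniform in $\lambda$, $w$ and $x$.
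\end{lem}

\begin{proof}
Put $H=1/(\psi+\sigma^2/b^2)$. Since $\sqrt\psi$ is subadditive and $\psi(\xi)\le\sigma^2\xi^2/2$, the ratio $H(\theta+\xi)/H(\theta)$ lies between $(2+b^2\xi^2)^{-1}$ and $2+b^2\xi^2$. Let $J$ be the Jackson kernel, that is, the multiple of $(\sin(b\xi/2)/\sin(\xi/2))^4$ with integral $1$ on $[-\pi,\pi]$. It has degree less than $2b$ and satisfies $\int\xi^2J=O(b^{-2})$. So $H*J$ is a trigonometric polynomial comparable to $H$ up to absolute constants.

Put $\Theta=\min\{1/b,\sqrt\psi/\sigma\}$. For a small absolute constant $c_1$, the trigonometric polynomial $\chi=c_1(\psi-\lambda)(H*J)$ has degree at most $3b$ and satisfies
\begin{equation}\label{eq:chi}
c_2b^2\Theta^2-O(b^2/m^2)\le\chi\le1
\end{equation}
with an absolute constant $c_2>0$.

Let $R_j$ be the polynomial of degree $j-1$ defined by $R_j(\sin^2\alpha)=\sin^2(j\alpha)/(j\sin\alpha)^2$. Then $R_j(0)=1$, and $0\le R_j(y)\le\min\{1,1/(j^2y)\}$ for $0<y\le1$. Also $0\le R_j(y)\le e^{2j\sqrt{-y}}$ for $y<0$. Put $N=\lfloor rm/(10b)\rfloor$, and let $\Phi$ be the product of the three polynomials $(R_{\lfloor N/a\rfloor})^a$ for $a=4$, $a=a_b$ and $a=d+2$; in each case $N/a\to\infty$. For these three values of $a$,
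\begin{equation}\label{eq:Phi}
|\Phi(\chi)|\le C\,G_a(cm\Theta),
\end{equation}
with $C,c>0$ depending only on $r$. Indeed, $\Phi(\chi)$ is bounded by \eqref{eq:chi}, which proves \eqref{eq:Phi} where $m\Theta$ is bounded. Where $m\Theta$ exceeds a large constant, we have $\chi\ge c_2b^2\Theta^2/2$ and $\Phi(\chi)\le G_a(N\sqrt\chi/2)$.

Define $K$ by $\hat K=(1-\hat\eta)\Phi(\chi)$. Its support lies in $[-rm,rm]$, because $9bN+b\le rm$. Moreover $\hat K-(1-\hat\eta)$ is $\psi-\lambda$ times a trigonometric polynomial of degree at most $rm$. Hence $K*w(x)=w(x)-\eta*w(x)$, and it remains to show that $\int|\hat K|=o(1/m)$.

On $|\theta|\le\pi/b$ we have $1-\hat\eta\le b^2\theta^2/2$ and $\Theta\ge|\theta|/\pi$, so \eqref{eq:Phi} with $a=4$ bounds this part of the integral by $O(b^2/m^3)$. On the rest of the circle, use $a=a_b$ where $\Theta=1/b$ and $a=d+2$ elsewhere, and apply Lemma~\ref{lem:int}.
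\end{proof}

\section{Main Results}\label{sec:main}

\subsection{Nearly extremal sets}\label{sec:near}

Along a sequence of either type, we call sets $S$ with $|S|=m$ \emph{nearly extremal} if $\lambda(S)\le(1+o(1))\pi^2\sigma^2/(2m^2)$. Extremal sets have this property by Lemma~\ref{lem:block}. We write $\lambda=\lambda(S)$, normalize a ground state by $\|f\|^2=m/2$, and put
\[
u=\eta*f,\qquad s(x)=\sin(\pi x/m)\mathbf 1_{[0,m]}(x),\qquad\varepsilon_m=\pi^2\sigma^2/m^3.
\]

\begin{lem}\label{lem:shape}
Let $S$ be nearly extremal. Then $\lambda=(1+o(1))\pi^2\sigma^2/(2m^2)$. After a translation of $S$, we have $u=s+o(1)$ and $f\le s+o(1)$ uniformly on $\Z$.
\end{lem}

\begin{proof}
Fix $K$. For both types, $1-\hat\eta=o(1)$ on $|\theta|\le K/m$, and $\psi\ge c\sigma^2K^2/m^2$ on the rest of the circle. So $\|f-u\|^2\le o(m)+O(m/K^2)$ by Parseval's identity, and since $K$ is arbitrary, $\|f-u\|^2=o(m)$. Also $\|u\|_1=\|f\|_1\le m$. By \eqref{eq:ground} and \eqref{eq:eta},
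\[
\|\nabla_1u\|_\infty\le\|\Delta u\|_1\le4\lambda\|f\|_1/\sigma^2=O(1/m),\qquad\|\nabla_1u\|^2\le2\cE(f)/\sigma^2=\lambda m/\sigma^2.
\]

Let $U$ be the piecewise linear function on $\mathbb R$ with $U(x/m)=u(x)$. Put $\epsilon=(\|f-u\|^2/m)^{1/4}+m^{-1/2}$ and $Y=(U-\epsilon)_+$. Only $o(m)$ points outside $S$ have $u>\epsilon/2$. Thus $Y$ has a bounded Lipschitz constant and
\[
|\{Y>0\}|\le1+o(1),\qquad\int Y^2=\tfrac12+o(1),\qquad\int(Y')^2\le\lambda m^2/\sigma^2\le\tfrac{\pi^2}2+o(1).
\]
On a component of $\{Y>0\}$ of length $a$, Wirtinger's inequality gives $\int(Y')^2\ge\pi^2a^{-2}\int Y^2$. This proves the asymptotic formula for $\lambda$, and shows that one component has length $1+o(1)$. The others have total length $o(1)$, so $Y=o(1)$ on them. On the long component, the coefficients $c_j$ of the sine series of $Y$ satisfy $\sum c_j^2\to1$ and $\sum j^2c_j^2\le1+o(1)$. Hence $c_1\to1$ and $\sum_{j\ge2}|c_j|\to0$. After a translation, $u=s+o(1)$ uniformly. It follows that $\|f-s\|^2=o(m)$.

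Fix $\tau>0$ and put $t=\tau m^2/\sigma^2$. Since $\cL f\le\lambda f$, we have $f\le e^{t\lambda}e^{-t\cL}f$. Moreover $\int e^{-2t\psi}d\theta=O(1/m)$. For type~I this follows from $\psi\ge c\sigma^2\theta^2$, and for type~II from \eqref{eq:major}, Lemma~\ref{lem:int} and the inequality $e^{-y^2}\le eG_a(y)$. By the Cauchy--Schwarz inequality, $e^{-t\cL}(f-s)=o(1)$ uniformly. Finally, $e^{-t\cL}$ is convolution with a centered distribution of variance $\tau m^2$, so $e^{-t\cL}s\le s+\pi\sqrt\tau$. Letting $\tau\to0$ gives $f\le s+o(1)$.
\end{proof}

From now on, nearly extremal sets are translated as in Lemma~\ref{lem:shape}. For a finite set $T$ and $z\in T$, let $\xi_{T,z}(y)$ be the probability that the walk from $y$ is at $z$ at some time before its first visit to $\Z\setminus T$. This function equals $1$ at $z$ and vanishes off $T$. It satisfies $\cL\xi_{T,z}=0$ on $T\setminus\{z\}$ and $\cL\xi_{T,z}\le0$ off $T$, and $\cE(\xi_{T,z})=\cL\xi_{T,z}(z)$.

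\begin{lem}\label{lem:remove}
Let $S$ be nearly extremal, $L=\min S$, $\xi=\xi_{S,L}$ and $Z=\mu\langle f,\xi\rangle$. If $Z=O(m)$, then
\[
\lambda(S\setminus\{L\})\le\lambda+(1+o(1))(\pi Z/m)^2\varepsilon_m.
\]
\end{lem}

\begin{proof}
Since $\xi(y)\le v_{y-L}$, with equality at $L$, we have $\cE(\xi)\ge\cL v(0)=\kappa$. Pairing \eqref{eq:ground} with $\xi$ gives $f(L)\cE(\xi)=\lambda\langle f,\xi\rangle$. The function $f'=f-f(L)\xi$ is supported in $S\setminus\{L\}$. Using $\kappa\mu^2=\sigma^2/2$, we get
\[
q(f')=f(L)^2q(\xi)\le\frac{\lambda^2\langle f,\xi\rangle^2}{\cE(\xi)}\le\frac{2\lambda^2Z^2}{\sigma^2},\qquad\|f'\|^2\ge\frac m2-\frac{4\lambda Z^2}{\sigma^2}=\frac m2-O(1).
\]
Divide, and insert the value of $\lambda$ from Lemma~\ref{lem:shape}.
\end{proof}

\subsection{Weights of finite variance}\label{sec:var}

\begin{prop}\label{prop:swap}
Along a sequence of type~I, let $S$ be nearly extremal.
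\begin{enumerate}
\item There is $w\notin S$ with $\lambda(S\cup\{w\})\le\lambda-(1-o(1))\varepsilon_m$.
\item If $S$ is not an interval, there is $z\in S$ with $\lambda(S\setminus\{z\})\le\lambda+(1-v_*+o(1))\varepsilon_m$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\cE(f)=O(1/m)$, so $\|\nabla_kf\|_\infty\to0$ for each $k\in D$, and hence for each fixed $k$. As $f$ is bounded, $f=u+o(1)=s+o(1)$ uniformly. So $S$ contains $[o(m),m-o(m)]$ and has only $o(m)$ other points. For any $\xi$ with $0\le\xi\le1$ and support of size $O(m)$,
\begin{equation}\label{eq:pair}
\langle f,\xi\rangle=\langle\eta*s,\xi\rangle+o(m)=\langle s,\eta*\xi\rangle+o(m).
\end{equation}
Fix a small $\delta>0$, and note that $\int_0^1(1-y)\sin(\pi y)\,dy=1/\pi$.

(1) Let $w$ be the largest integer below $m/2$ that is not in $S$, so $|w|=o(m)$. Put $T=[w,(1-\delta)m]\subseteq S\cup\{w\}$ and $\xi=\xi_{T,w}$. For each fixed $j$ we have $\xi(w+j)\to v_j$. So $\cE(\xi)\to\kappa$, and $\mu\,\eta*\xi(w)\to1$ by \eqref{eq:etav}. By \eqref{eq:eta}, the nonnegative function $\eta*\xi$ is affine on $T$. Therefore \eqref{eq:pair} gives $\mu\langle f,\xi\rangle\ge(1-O(\delta))m/\pi$.

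Since $f(w)=0$, we have $\lambda\langle f,\xi\rangle-\nu(w)=\langle f,\cL\xi\rangle\le0$. With $t=\lambda\langle f,\xi\rangle/\cE(\xi)=O(1/m)$,
\[
q(f+t\xi)\le-2t\nu(w)+t^2\cE(\xi)\le-\lambda^2\langle f,\xi\rangle^2/\cE(\xi),
\]
while $\|f+t\xi\|^2=(1+o(1))m/2$. Thus $\lambda(S\cup\{w\})\le\lambda-(1-O(\delta))\varepsilon_m$, and $\delta$ is arbitrary.

(2) Let $L=\min S$, and let $w\notin S$ lie between $L$ and $\max S$. Reflecting if necessary, we may assume that $w\le m/2$, and so $w\le o(m)$. Put $\xi=\xi_{S,L}$. A walk from $y>w$ that is counted by $\xi(y)$ first enters $(-\infty,L]$ at $L$, and does not first enter $(-\infty,w]$ at $w$. Hence
\[
\xi(y)\le v_{y-L}-v_{y-w}v_{w-L}.
\]
As $v_j\to1/\mu$, it follows that $\mu\,\eta*\xi(x_1)\le1-v_*+o(1)$ at $x_1=\lfloor\delta m\rfloor$.

Since $S$ has $o(m)$ points outside $[0,m]$, averaging gives a point $x_2\in[(1+\delta)m,(1+2\delta)m]$ with $\eta*\xi(x_2)=o(1)$. By \eqref{eq:eta}, $\eta*\xi$ is convex on $[L,\infty)$. Therefore $\mu\,\eta*\xi(x)\le(1-v_*)(1-x/m)+O(\delta)$ on $[x_1,m]$. As $\delta$ is arbitrary, \eqref{eq:pair} gives $\mu\langle f,\xi\rangle\le(1-v_*+o(1))m/\pi$. Apply Lemma~\ref{lem:remove}.
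\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
(1) Let $S$ be an $m$-set that is not an interval and has $\lambda(S)\le\lambda(B_m)+\varepsilon_m$. Remove a point by Proposition~\ref{prop:swap}(2). The resulting set of size $m-1$ is nearly extremal, so we can add a point by Proposition~\ref{prop:swap}(1). This holds along every sequence of such sets. So, for all large $m$, every such $S$ can be replaced by an $m$-set $S'$ with $\lambda(S')\le\lambda(S)-v_*\varepsilon_m/2$. Since $\lambda\ge0$, repeating the replacement leads to an interval after finitely many steps. Hence every $m$-set other than an interval has $\lambda(S)\ge\lambda(B_m)+v_*\varepsilon_m/2$.

(2) Put $k_0=1$, and choose even numbers $k_1<k_2<\cdots$ that grow so fast that $\sum_j(1+\varphi(k_j))100^j/k_j^2<\infty$. Let $\omega_{k_j}=100^j/k_j^2$ for $j\ge0$, and let all other weights vanish. Take $m=k_j$ with $j\ge1$. No edge of length at least $m$ lies in $B_m$, so
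\[
W\lambda(B_m)\ge2\omega_{k_j}+2\sum_{i>j}\omega_{k_i}.
\]
Let $\phi(x)=\sin(\pi(x+1)/(m/2+1))$ on $B_{m/2}$, extended by zero, and put $f(x)=\phi(x)+\phi(x-m)$. Its support $S$ has $m$ points. We have $\|\nabla_mf\|^2=\|f\|^2$, and $\|\nabla_kf\|^2\le\min\{2,4\pi^2k^2/m^2\}\|f\|^2$ for all $k$. Hence
\[
W\lambda(S)\le\frac{4\pi^2}{m^2}\sum_{i<j}100^i+\omega_{k_j}+2\sum_{i>j}\omega_{k_i}<W\lambda(B_m),
\]
because $4\pi^2<99$.
\end{proof}

\subsection{Holes away from the ends}\label{sec:holes}

In this subsection and the next, the sequence has type~II and $S$ is extremal of size $m$.

\begin{lem}\label{lem:incr}
There is an absolute constant $C_0$ such that $\lambda_m-\lambda_{m+j}\le C_0j\sigma^2/m^3$ for $1\le j\le m$.
\end{lem}

\begin{proof}
The bounds on $h$ show that the sum of $\mu v_i$ over an interval $I\subseteq[0,\infty)$ is at most $|I|+b$. For $i>m$, apply Lemma~\ref{lem:mean} to $\mu v$ with $\lambda=0$ and $r=1/2$. Together with \eqref{eq:etav}, it gives $\mu v_i\le2$. So in Lemma~\ref{lem:remove},
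\[
Z\le\|f\|_\infty\sum_{y\in S}\mu v_{y-L}\le2(m+b+2m)\le7m,
\]
and $\lambda_{m-1}-\lambda_m\le C_0\sigma^2/m^3$. Replacing $m$ by any integer in $[m,2m]$ gives another sequence of type~II, so this bound holds for all these sizes. Sum it.
\end{proof}

\begin{prop}\label{prop:bulk}
The set $S$ contains $[m/20,19m/20]$.
\end{prop}

\begin{proof}
Suppose that a point $x_0$ of this interval is not in $S$. Let $r\le1/10$ be a small absolute constant, and put $N=\lfloor rm\rfloor$, $I=[x_0-N,x_0+N]$ and $H=I\setminus S$. By Lemma~\ref{lem:block} and \eqref{eq:major}, $\lambda(I)\ge2\lambda$. Hence there is a unique $\xi$ supported in $I$ with $(\cL-\lambda)\xi=\nu$ on $I$, and its Neumann series shows that $\xi\ge0$. The function $\tilde f=f+\xi$ is supported in $S\cup H$ and satisfies $\cL\tilde f=\lambda\tilde f$ on $I$. Since $q(\xi)=\langle\nu,\xi\rangle$,
\begin{equation}\label{eq:gain}
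q(\tilde f)=-q(\xi)\le-\tfrac12\cE(\xi).
\end{equation}
Also $\frac12\cE(\xi)\le q(\xi)=\lambda\langle f,\xi\rangle-\cE(f,\xi)\le2\sqrt{\cE(f)\cE(\xi)}$. This gives $2\lambda\|\xi\|^2\le\cE(\xi)\le16\lambda\|f\|^2$, so $\|\tilde f\|^2\le8m$ and $\sum_I\tilde f=O(m)$.

By Lemmas~\ref{lem:mean} and~\ref{lem:shape}, for $|x-x_0|\le b$ we have
\[
\tilde f(x)\ge\eta*\tilde f(x)-o(1)\ge u(x)-o(1)\ge1/10.
\]
Put $a=x_0-N$. On $[a,x_0]$ we have $\cL\tilde f\ge0$, while $h(\cdot-a)$ is harmonic there. The latter function vanishes below $a$ and is at most $2N$ on $(x_0,x_0+b]$. The minimum principle gives $20N\tilde f(x)\ge h(x-a)$ on $[a,x_0]$. Since $\xi=\tilde f$ on $H$, Lemma~\ref{lem:cap} yields
\[
\cE(\xi)\ge\frac{\sigma^2}{800N^2}\,|H\cap[a,x_0]|.
\]
The same holds for the right half of $I$, so $\cE(\xi)\ge\sigma^2|H|/(1600N^2)$. By \eqref{eq:gain},
\[
\lambda_m-\lambda_{m+|H|}\ge\frac{\cE(\xi)}{16m}\ge\frac{|H|\sigma^2}{25600\,r^2m^3}.
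\]
For small enough $r$ this contradicts Lemma~\ref{lem:incr}.
\end{proof}

By Proposition~\ref{prop:bulk}, $\cL f=\lambda f$ on $[m/20,19m/20]$, and $\Delta u=O(m^{-2})$ there. Lemmas~\ref{lem:mean} and~\ref{lem:shape} therefore give, uniformly on $[m/16,15m/16]$,
\begin{equation}\label{eq:smooth}
f=s+o(1),\qquad m\nabla_1u(x)=\pi\cos(\pi x/m)+o(1).
\end{equation}
For the second formula, compare $\nabla_1u$ with a difference quotient of step $\lfloor\delta m\rfloor$ and let $\delta\to0$.

\subsection{Sorting the ends}\label{sec:sort}

\begin{lem}\label{lem:sort}
Let $1\le t\le m/100$, and suppose that $\nabla_tf>0$ on $[m/5,m/4]$. Then $\nabla_tf\ge0$ on $[m/20,m/4]$. If $t=1$, then $S\cap(-\infty,m/4]$ is an interval.
\end{lem}

\begin{proof}
Put $z=\lfloor m/4\rfloor$. Obtain $f^\sharp$ from $f$ by arranging the values on $(-\infty,z]$ in nondecreasing order within each residue class modulo $t$. Then $\|f^\sharp\|=\|f\|$. The support $S^\sharp$ of $f^\sharp$ has $m$ points and contains $[m/20,z]$.

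\emph{Claim 1.} $f^\sharp=f$ on $(z-b,\infty)$.

Let $y\in(z-b,z]$, $x<y$ and $x\equiv y\pmod t$. If $x\ge m/5$, then $f(x)\le f(y)$ by hypothesis. If $x<m/5$, then $f(x)\le\sin(\pi/5)+o(1)<f(y)$ by Lemma~\ref{lem:shape} and \eqref{eq:smooth}. So sorting leaves the value at $y$ in place.

\emph{Claim 2.} For every $k\in D$, we have $\sum_xf^\sharp(x)f^\sharp(x+k)\ge\sum_xf(x)f(x+k)$.

The terms with $x>z-k$ agree by Claim 1. Let $X$ be the part of a residue class modulo $t$ that lies in $(-\infty,z-k]$. By Claim 1, the sequences $(f^\sharp(x))_{x\in X}$ and $(f^\sharp(x+k))_{x\in X}$ are the nondecreasing rearrangements of $(f(x))_{x\in X}$ and $(f(x+k))_{x\in X}$. Apply the rearrangement inequality and sum over $X$.

Since $S$ is extremal, equality holds in Claim 2 for every $k\in D$, and $f^\sharp$ is a ground state of $S^\sharp$ with the same eigenvalue. Thus $f$ and $f^\sharp$ both satisfy $\cL f=\lambda f$ on $[m/20,z]$. As $p_b>0$, the equation at $x$ determines the value at $x-b$ from the values to its right. Working leftwards from Claim 1, we get $f^\sharp=f$ on $[m/20,\infty)$. This proves the first assertion.

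Now let $t=1$, so that $S^\sharp\cap(-\infty,z]$ is an interval $[L^\sharp,z]$. For $L^\sharp\le x<m/5$,
\[
(1-\lambda)\nabla_1f^\sharp(x)=P\nabla_1f^\sharp(x)\ge p_b\nabla_1f^\sharp(x+b).
\]
By the hypothesis and downward induction on $x$, the function $f^\sharp$ is strictly increasing on $[L^\sharp,z]$.

Suppose that $f\ne f^\sharp$, and let $x<m/20$ be the largest point where they differ. The two functions take the same values on $(-\infty,x]$, with multiplicity. So there is $y<x$ with $f(y)=f^\sharp(x)>f(x)$, and in particular $x\ge L^\sharp$. On the other hand,
\[
f(y+b)\le f^\sharp(x+b-1)<f^\sharp(x+b)=f(x+b).
\]
The two sequences in Claim 2 are therefore not similarly ordered for $k=b$, and the inequality there is strict. This contradiction shows that $f=f^\sharp$.
\end{proof}

\begin{prop}\label{prop:interval}
Along a sequence of type~II, extremal sets are eventually intervals.
\end{prop}

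\begin{proof}
Put $J=[m/8,7m/8]$. We prove by downward induction on $t\le m/100$ that
\begin{equation}\label{eq:ind}
|\nabla_tf|\le4t/m\quad\text{on }J.
\end{equation}
For $m/300<t\le m/100$ this follows from \eqref{eq:smooth}. Let $1\le t\le m/300$, and assume \eqref{eq:ind} for $2t$ and $3t$.

The function $\nabla_tf$ solves the eigenvalue equation within distance $m/100$ of $J$, and $\eta*\nabla_tf=\nabla_tu$. By Lemma~\ref{lem:mean}, for $x\in J$,
\begin{equation}\label{eq:impl}
\sum_{|y-x|\le m/100}|\nabla_tf(y)|\le2t\quad\Longrightarrow\quad\nabla_tf(x)=\nabla_tu(x)+o(1)\,\frac tm,
\end{equation}
with $o(1)$ independent of $t$ and $x$. By \eqref{eq:smooth}, the conclusion of \eqref{eq:impl} implies $|\nabla_tf(x)|\le4t/m$.

The identity $\nabla_tf(x)=\nabla_{3t}f(x)-\nabla_{2t}f(x+t)$ gives $|\nabla_tf|\le20t/m$ on $[m/8,7m/8-t]$. So \eqref{eq:impl} applies at every $x\in[m/7,6m/7]$, and \eqref{eq:ind} holds there. With \eqref{eq:smooth} it also gives
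\begin{equation}\label{eq:signs}
\nabla_tf>0\ \text{ on }[m/5,m/4],\qquad\nabla_tf<0\ \text{ on }[3m/4-t,4m/5].
\end{equation}
Apply Lemma~\ref{lem:sort} to $f$ and to its reflection $x\mapsto f(m-x)$. We obtain $\nabla_tf\ge0$ on $[m/20,m/4]$ and $\nabla_tf\le0$ on $[3m/4,19m/20-t]$.

For $x\in J\setminus[m/7,6m/7]$, the function $\nabla_tf$ thus has constant sign within distance $m/100$ of $x$. The sum in \eqref{eq:impl} telescopes and is at most $t\|f\|_\infty\le2t$. So \eqref{eq:ind} holds at these points too, and the induction is complete.

In particular \eqref{eq:signs} holds for $t=1$. By Lemma~\ref{lem:sort} and its reflection, both ends of $S$ are contiguous. By Proposition~\ref{prop:bulk}, $S$ is an interval.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:threshold}]
There is an absolute constant $C$ such that
\[
m_0(\omega)\le C(d\Lambda+b\log b)
\]
for every weight with $2\le|D|<\infty$ and every scale $(\Lambda,d)$ for it. Otherwise there would be a sequence of type~II whose terms all have an extremal set other than an interval, contrary to Proposition~\ref{prop:interval}. Now insert the scales of Lemma~\ref{lem:scales}. The first two give part~(2), since $b\le3\ell$. The third gives part~(1), since $(\log n)/\sqrt n$ is bounded.
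\end{proof}

\subsection{Lower bounds}\label{sec:lower}

The first bound comes from the nodal domains of a second eigenfunction, as in the classical Krahn--Szeg\H{o} inequality.

\begin{prop}\label{prop:lower}
If $20b\le m\le\ell$, then $B_m$ is not extremal.
\end{prop}

\begin{proof}
Choose $\theta_0\in[\pi/b,\pi]$ with $\psi(\theta_0)=g\le\sigma^2/m^2$. On $B_{2m}$ put $\phi(x)=\sin(\pi(x+1)/(2m+1))$ and $\phi_1(x)=e^{i\theta_0x}\phi(x)$. With $\epsilon=\pi^2\sigma^2/(8m^2)$, we have $\cE(\phi)\le\epsilon\|\phi\|^2$ and
\[
\cE(\phi_1)=\cE(\phi)+\sum_kp_k(1-\cos k\theta_0)\sum_x\phi(x)\phi(x+k)\le(\epsilon+g)\|\phi\|^2.
\]
Summation by parts gives $|\langle\phi,\phi_1\rangle|\le2/|1-e^{i\theta_0}|\le b\le\|\phi\|^2/20$. By the Cauchy--Schwarz inequality, the Rayleigh quotient on the span of $\phi$ and $\phi_1$ is at most $(2\epsilon+g)/0.95$. So the second Dirichlet eigenvalue $\lambda'$ of $B_{2m}$ is less than $3.7\sigma^2/m^2$.

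Let $w$ be a real eigenfunction for $\lambda'$ that is orthogonal to a ground state. If $w$ changes sign, then its positive and negative parts have disjoint supports and Rayleigh quotients at most $\lambda'$. If it does not, the same is true of $w$ and the ground state. One of the two supports has at most $m$ points, so $\lambda_m\le\lambda'$. On the other hand, Lemma~\ref{lem:block} and the inequality $1-\cos x\ge x^2/2-x^4/24$ give $\lambda(B_m)>4\sigma^2/m^2$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:threshold}]
Proposition~\ref{prop:lower} with $m=\lfloor\ell\rfloor$ gives the lower bound in part~(2). For the weight in part~(1),
\[
g\le\psi(2\pi/b)\le\frac{2\pi^2}{b^2(1+Q)}\qquad\text{and}\qquad\sigma^2\ge\frac{Qb^2}{1+Q}.
\]
So $\ell\ge b^2\sqrt Q/5\ge20b$, and part~(2) applies.

Consider the weight in part~(3), for which $W=4b-2$. For $\pi/b\le|\theta|\le\pi$ we have $\sum_{k=1}^b\cos k\theta\le b/2$. Hence $g\ge1/4$ and $\ell\le2b$. To bound $m_0(\omega)$ we may assume that $b$ is large. Let $j=2i_0+1\ge5$ be the largest odd integer not exceeding $\frac1{10}\log b$, and put $m=jb$. We show that $B_m$ is not extremal.

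Let $\rho=\rho(B_m)$, and let $\phi$ be the Perron vector with maximum $1$, extended by zero. It is symmetric about $(m-1)/2$. The average degree of $B_m$ is at least $W-3b/j$, so $3b\le\rho\le4b-2$. On $B_m$,
\begin{equation}\label{eq:example}
(\rho+1)\phi(x)=b\phi(x-b)+b\phi(x+b)+\sum_{|k|<b}\phi(x+k).
\end{equation}
At a point where $\phi=1$, the last sum is at least $b$. Also $\phi(y-b)\ge\phi(y)/4$ whenever $y-b\in B_m$. Reducing the points of that sum modulo $b$, we get $\sum_{y=0}^{b-1}\phi(y)\ge4^{-j}b/2$. So \eqref{eq:example} at $x=0$ gives $\phi(0)\ge4^{-j}/8$.

Put $\delta_i=\phi(ib)-\phi(ib-1)$ for $0\le i\le j$. Then $\delta_0=\phi(0)$, and $\delta_{j-i}=-\delta_i$ by symmetry. Subtracting \eqref{eq:example} at $ib$ and at $ib-1$ gives
\[
|\delta_{i-1}|\le4|\delta_i|+|\delta_{i+1}|+1/b\qquad(1\le i<j).
\]
With $\epsilon=|\delta_{i_0}|=|\delta_{i_0+1}|$, iteration yields $\phi(0)\le5^j(\epsilon+1/b)$. Thus $\epsilon+1/b\ge20^{-j}/8\ge b^{-0.3}/8$.

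Exchange the values of $\phi$ at $ib-1$ and $ib$ for every $i$ with $i_0<i\le j$. The new vector has the same norm, and its support is $[0,m-2]\cup\{m\}$. The contribution of the edges of length $b$ to the adjacency form increases by $-2b\delta_{i_0}\delta_{i_0+1}=2b\epsilon^2$. Each exchange alters $\sum_{|x-y|<b}\phi(x)\phi(y)$ by at most $2$, so the other edges lose at most $2j$. Since $b\epsilon^2>j$ for large $b$, the new support has larger spectral radius than $B_m$. Hence $m_0(\omega)>jb$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

For unweighted distance graphs of bounded degree, Theorem~\ref{thm:threshold} determines every threshold up to a constant factor. Indeed, if $|D|=n$ and $Q=1$, then $\sigma\ge b/\sqrt n$, and \eqref{eq:pack} at $y=\sqrt2/\sigma$ gives $\ell\ge c_nb^{1+1/(2n)}$. The term $b\log b$ is then $O_n(\ell)$, and the condition $\ell\ge20b$ fails for only finitely many $D$. So $m_0(\omega)$ lies between two positive multiples of $\ell$, with factors depending only on $n$.

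We have not computed the absolute constant $C$, so Theorem~\ref{thm:threshold} does not recover the three exact thresholds of~\cite{O}. Two natural questions remain. Does the threshold of the unweighted graph with $D=\{1,b\}$, divided by $b^2$, converge? And which weights need the logarithmic factor in Theorem~\ref{thm:threshold}(2)?

\end{document}
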